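# Can Any Monte Carlo Method Beat a Regression-Adjusted Control Variate?

Claude

*Autonomous unpublished manuscript*

### Integration, Learning and Minimax Optimality for Arbitrary Function Classes

**Abstract.** A regression estimate with $L^2$ error $\varepsilon$, used as a control variate on $n$ further samples, gives an integral with error $\varepsilon/\sqrt n$. This recipe is known to be minimax optimal on several smoothness classes. We prove that, in the worst case over the integration measure, it is rate optimal on every bounded class of functions. A class can be integrated at rate $n^{-1/2-\alpha}$, by any method whose nodes lie in the support of the measure, if and only if it can be learned at rate $n^{-\alpha}$. No smoothness, convexity or symmetry is assumed. The result holds for adaptive and for non-adaptive nodes, and it extends to all noise levels. The proof converts an arbitrary integration method into a learning algorithm. For one fixed measure the statement is false. We recover it in two settings: for independent nodes under resampling of the measure, even with infinite variance, and for unit balls of type 2 spaces under bounded reweighting.

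## 1 Introduction

This paper concerns a two-stage quadrature rule. Half of the evaluations of an integrand $f$ are spent on a regression estimate $\hat f$, and the other half on a Monte Carlo estimate of the integral of $f-\hat f$. Blanchet, Chen, Lu and Ying (2023) asked whether this rule is optimal when the regression is, and what governs its gain. They answered these questions for moments of Sobolev functions and for noisy integrals of Hölder functions. As in the classical work of Bakhvalov (1959), their lower bounds rest on bump functions tailored to the class. The general question remains:

> *Is there a class of integrands on which some other Monte Carlo method converges faster than every regression-adjusted control variate?*

One might expect such a class to exist. An integral is a single number, and estimating a number is often much easier than estimating a function. A competing method may also fit its nodes to the measure, adapt them to earlier values, and accept a bias.

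We show that the answer is no when guarantees are uniform over the measure, as is customary in learning theory. Let $F$ be any class of functions with values in $[-1,1]$. Let $\mathrm{Int}_n$ and $\mathrm{Lrn}_n$ be the minimax errors of integration and of $L^2$ regression on $F$, from $n$ evaluations in the support of the measure. We prove that, for every $\alpha\ge0$,
$$\mathrm{Int}_n\asymp n^{-\frac12-\alpha}\quad\Longleftrightarrow\quad \mathrm{Lrn}_n\asymp n^{-\alpha}.$$
The same holds for upper bounds alone, and for rates with logarithmic factors. With noise of standard deviation $\sigma$, the relation becomes
$$\mathrm{Int}_n+\frac{\sigma}{\sqrt n}\asymp\frac{\mathrm{Lrn}_n+\sigma}{\sqrt n}.$$
So the gain that any method can achieve over the rate $n^{-1/2}$ is the $L^2$ learning error of the class, and a control variate achieves it.

Uniformity over the measure cannot simply be dropped. For Lebesgue measure we exhibit a class that can be integrated exponentially fast but cannot be learned at all. We then identify two settings in which a much milder perturbation of a single measure restores optimality.

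### 1.1 Related Work

**Regression-adjusted control variates.** The passage from approximation to integration is classical and is also called separation of the main part. It is known to be optimal on Hölder and isotropic Sobolev classes (Bakhvalov, 1959; Novak, 1988; Kunsch and Rudolf, 2019; Blanchet et al., 2023). Upper bounds for Hilbert spaces appear in Oates et al. (2017) and Krieg (2019). For mixed smoothness and Lebesgue measure, a randomized Frolov rule is better by logarithmic factors (Ullrich, 2017). We are not aware of an earlier converse that is valid for general classes.

**General results on sampling.** Krieg and Ullrich (2026) survey the relations between sampling algorithms and widths. Krieg, Novak and Ullrich (2025) bound the gain from adaption and randomization on convex classes. Heinrich (2024) shows that adaption can improve randomized integration by a power of $n$, so adaptive and non-adaptive methods have to be treated separately. Bach (2017) relates kernel quadrature to eigenvalues, for an error criterion under which the extra factor $n^{-1/2}$ does not appear. Hinrichs (2010) obtains importance sampling densities from a factorization theorem, an idea that we reuse in Section 4.3.

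**Functional estimation.** The same estimator is the difference estimator of survey sampling. Its optimality theory there concerns unbiased estimators, under independent or coordinatewise bounded outcomes (Godambe and Joshi, 1965; Aronow and Lopatto, 2026). Balakrishnan et al. (2023) prove that first-order corrections are optimal for several functionals when only the accuracy of a pilot estimate is known. Our competitor knows the class and may exploit all of its structure.

### 1.2 Contribution

- We prove a non-asymptotic lower bound on the integration error of any bounded class in terms of its learning error (Theorem 1). The proof is a reduction that uses no property of the class beyond boundedness.
- We deduce that regression-adjusted control variates are minimax optimal (Theorem 2). It follows that bias never improves the rate, and that moments are no harder than means. We also obtain the optimal rate for every bounded kernel whose worst-case eigenvalues decay regularly (Corollary 3).
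- For a fixed measure we give a counterexample (Proposition 4), a comparison theorem that allows rare events of infinite variance (Theorem 5), and an optimality theorem for control variates combined with importance sampling (Theorem 6).

### 1.3 Notations

We write $|\cdot|$ for the Euclidean norm, and $A\preceq B$ if $B-A$ is positive semidefinite. The symbols $\lesssim$ and $\asymp$ hide constants independent of $n$.

A sequence $\psi:\mathbb N\to(0,\infty)$ is *regular* if it is nonincreasing, $\psi(1)\ge1$, and $\psi(n)\le D\psi(2n)$ for some constant $D$. In that case
$$\psi(k)\le D\,(n/k)^{\log_2D}\,\psi(n)\qquad(k\le n).\tag{1}$$
Every rate $n^{-\alpha}(\log 2n)^{\gamma}$ with $\alpha>0$ is equivalent to a regular sequence.

## 2 Information-Theoretic Lower Bound for an Arbitrary Class

**Problem Setup.** Let $\Omega$ be a set and $F$ a nonempty class of functions $\Omega\to[-1,1]$. An evaluation at $x$ returns $f(x)+\sigma\epsilon$, where $\sigma\ge0$ and $\epsilon$ is a fresh standard Gaussian variable. Let $\mathcal P$ be the set of finitely supported probability measures on $\Omega$.

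Finite support only strengthens a lower bound. It is also harmless for upper bounds. A general measure can be replaced by the empirical measure of $N$ draws, which costs an error of $N^{-1/2}$ and no evaluations.

Fix a finite set $\Gamma\subseteq\Omega$ of additional admissible nodes. The main case is $\Gamma=\varnothing$. A *method* for $\mu\in\mathcal P$ knows $F$, $\sigma$ and $\mu$, draws a random seed, and makes at most $n$ evaluations in $\operatorname{supp}\mu\cup\Gamma$. Its output is any measurable function of the seed and the observations.

In the *adaptive* model, each node is a measurable function of the seed and the earlier observations. In the *non-adaptive* model, the nodes depend on the seed alone. The results of Sections 2 and 3 hold in each of the two models. Define
$$\mathrm{Int}_n=\sup_{\mu\in\mathcal P}\ \inf_{\hat H}\ \sup_{f\in F}\Big(\mathbb E\,\big|\hat H-\textstyle\int f\,d\mu\big|^2\Big)^{1/2},\qquad
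\mathrm{Lrn}_n=\sup_{\mu\in\mathcal P}\ \inf_{\hat f}\ \sup_{f\in F}\Big(\mathbb E\,\|\hat f-f\|_{L^2(\mu)}^2\Big)^{1/2},$$
where the infima run over methods with at most $n$ evaluations. Both sequences are nonincreasing and bounded by $1$.

**Theorem 1 (Lower Bound on Integration).** *Let $\ell=\lceil\ln(e+|\Gamma|)\rceil$, so that $\ell=1$ when $\Gamma=\varnothing$. For all $F$, $\sigma\ge0$, $n\ge1$ and $k\ge0$,*
$$32000\,\ell\,n\,\mathrm{Int}_n^2+\sigma^2\ \ge\ \mathrm{Lrn}_{k+402\ell n}^2-\tfrac12\,\mathrm{Lrn}_k^2 .\tag{2}$$

**Proof Sketch.** To learn $f$ under $\mu$, draw $m=400\ell n$ points $x_i$ from $\mu$ and give them independent Gaussian weights $\xi_i$. Two calls to the integration method estimate $\sum_i\xi_if(x_i)$ with $2n$ evaluations.

The key observation is that these evaluations answer many other questions as well. We can replay the method on every other weighted sample that would have led it to the same nodes. Call this set of samples a *cell*. A least squares fit to all the replayed answers gives a function $f_0$ such that $(f-f_0)^\top\Lambda(f-f_0)$ is small. Here $\Lambda$ is the second moment matrix of $\sum_i\xi_i\delta_{x_i}$ over the cell.

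The method chooses its nodes after seeing the weights, so $\Lambda$ can be degenerate. A separation argument leaves two possibilities:

1. The residual $f-f_0$ can be predicted linearly on three quarters of the mass, from $m$ more evaluations.
2. Some Gaussian process is hard to predict, yet has small weighted sums throughout the cell.

A determinant identity shows that, for a given process of the second kind, small weighted sums have probability $e^{-cm}$. The method has too few choices of nodes to overcome this. So the first possibility is typical, and we learn $f$ on at least half of the mass on average. A learner with $k$ evaluations handles the rest, which accounts for the term $\frac12\mathrm{Lrn}_k^2$.

Three ingredients have earlier relatives. The count of node choices is a sample compression argument (Littlestone and Warmuth, 1986). The determinant identity is the information gain formula used by Srinivas et al. (2010). Predicting on a constant fraction of the mass and recursing is the scheme of Kane et al. (2017). Appendix B contains the complete proof.

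**Remark 1 (Scope).** The following facts are proved in Appendix B.4.

(a) *Mean absolute error.* If mean absolute error $\delta$ is achievable for every $\mu$ with $n$ evaluations, then $\mathrm{Int}_{5n}\le4\delta$. So the lower bound also applies to this criterion.

(b) *Unrestricted nodes.* Suppose that $\Omega=[0,1]^d$, that $0<\sigma\le1$, and that $|f(x)-f(x')|\le|x-x'|^\beta$ for all $f\in F$ and some $\beta\in(0,1]$. Allow nodes anywhere in $\Omega$. Then (2) holds with $\ell=O\big(\frac d\beta\log\frac{2dn}\sigma\big)$ and with $n\,\mathrm{Int}_n^2+\sigma^2$ in place of $n\,\mathrm{Int}_n^2$.

(c) *Some condition on the nodes is necessary.* With unrestricted nodes there is a class for which $\mathrm{Int}_1=0$ and $\mathrm{Lrn}_n\gtrsim n^{-1/2}$.

## 3 Minimax Optimality of Regression-Adjusted Control Variates

Throughout this section $\Gamma=\varnothing$.

### 3.1 The Matching Upper Bound

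Let $\hat f$ be learned from $n$ evaluations. Draw $x_1,\dots,x_n$ independently from $\mu$, observe $y_1,\dots,y_n$ at these nodes, and set
$$\hat H_C=\int\hat f\,d\mu+\frac1n\sum_{i=1}^n\big(y_i-\hat f(x_i)\big).\tag{3}$$
We compare the two sequences
$$a_n=\sqrt n\,\mathrm{Int}_n+\sigma,\qquad b_n=\mathrm{Lrn}_n+\sigma .$$

**Theorem 2 (Control Variates Are Optimal for Every Class).**

1. *The estimator (3) is unbiased, and its mean squared error is at most $\big(\mathbb E\|\hat f-f\|_{L^2(\mu)}^2+\sigma^2\big)/n$. Hence $\mathrm{Int}_{2n}\le b_n/\sqrt n$.*
2. *There is a universal constant $C$ such that, if $a_n\le\varepsilon$ for a single $n$ and some $\varepsilon\in(0,\frac12]$, then $b_N\le C\varepsilon$ for all $N\ge Cn\log(1/\varepsilon)$.*
3. *For every regular sequence $\psi$,*
$$a_n\lesssim\psi(n)\iff b_n\lesssim\psi(n),\qquad\text{and}\qquad a_n\asymp\psi(n)\iff b_n\asymp\psi(n).$$
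*The constants in each conclusion depend only on $D$ and on the constants in the hypothesis.*

By part 3, any regular rate achieved by any method is achieved by (3), down to the noise level $\sigma/\sqrt n$. By part 2, even without regularity the loss is at most a logarithmic factor in the number of evaluations.

The statement is uniform in the noise, because $\psi+\sigma$ is regular with the same $D$ as $\psi$. The term $\sigma/\sqrt n$ is unavoidable once the values $\{f(x_0):f\in F\}$ at some point fill an interval of that length. Indeed, the choice $\mu=\delta_{x_0}$ then poses a Gaussian location problem.

**Proof Sketch.** Part 1 is the usual variance computation. Applying (2) $J$ times shrinks the term $\mathrm{Lrn}_k^2$ by $2^{-J}$, at a cost linear in $J$. A regular sequence changes only polynomially in $J$ over this range, so a constant $J$ suffices. The details are in Appendix C.1.

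### 3.2 Consequences: Learnability, Moments and Kernels

For a positive semidefinite kernel, let $\lambda_n(\mu)$ be the $n$-th largest eigenvalue of its integral operator on $L^2(\mu)$. Put $\lambda_n^*=\sup_{\mu\in\mathcal P}\lambda_n(\mu)$.

**Corollary 3.**

1. *Let $\sigma=0$. If $\mathrm{Lrn}_n\to0$, then $\mathrm{Int}_n=o(n^{-1/2})$. Otherwise $\mathrm{Int}_n\asymp n^{-1/2}$, and plain Monte Carlo is rate optimal.*
2. *Let $\sigma\le1$ and $a_n\lesssim\psi(n)$ with $\psi$ regular. For every $q\in\mathbb N$, the moment $\int f^q\,d\mu$ has an unbiased estimator with $2n$ evaluations and error $\lesssim\psi(n)/\sqrt n$, uniformly in $f$ and $\mu$. If $\sigma=0$, the same holds for $\int\Phi(x,f(x))\,d\mu$ whenever $\Phi$ is $1$-Lipschitz in its second argument.*
3. *Let $\sigma=0$, and let $F$ be the unit ball of a reproducing kernel Hilbert space whose kernel is bounded by $1$. If $\sqrt{\lambda_n^*}\asymp\psi(n)$ with $\psi$ regular, then $\mathrm{Int}_n\asymp\sqrt{\lambda_n^*/n}$, with or without adaption.*

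Part 2 needs no relation between $f^q$ and the class $F$. The proof is in Appendix C.2.

## 4 Fixing the Measure: Rare Events and Importance Sampling

**Problem Setup.** In this section $\mu$ is a fixed probability measure on a standard Borel space, the integrands lie in $L^1(\mu)$, and $\sigma=0$. For a weight $w$ with $|w|\le1$ and a positive probability density $\rho$, the importance sampling version of (3) is
$$\hat H_{C,\rho}=\int\hat fw\,d\mu+\frac1n\sum_{i=1}^n\frac{w(x_i)\big(f(x_i)-\hat f(x_i)\big)}{\rho(x_i)},\qquad x_i\overset{\text{i.i.d.}}{\sim}\rho\,d\mu.\tag{4}$$
The results of this section are proved in Appendix D.

### 4.1 Integration without Learning

**Proposition 4.** *Let $\mu$ be Lebesgue measure on $[0,1)$ and let $F$ be the set of Rademacher functions. For every $|w|\le1$, the integral $\int fw\,d\mu$ can be estimated from $n$ independent uniform nodes with worst-case mean squared error at most $5\cdot2^{-n/2}$. In contrast, take $w=1$ and compute $\hat f$ and $\rho$ from any fixed number of evaluations. Then (4) has worst-case mean squared error at least $1/n$.*

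This resembles superefficiency in parametric statistics. As in that theory, it disappears when the competitor must also work under perturbations of the problem.

### 4.2 Independent Nodes and Rare Events

For independent nodes, the model of Blanchet et al. (2023), it suffices to perturb $\mu$ by resampling. Let $A$ be a method with $n$ independent nodes, applied to the empirical measure of $x_1,\dots,x_{2n}$. It draws indices $j_1,\dots,j_n$ uniformly. It then returns a measurable function of all the points, the indices, the values $f(x_{j_t})$ and a seed. For $x_i$ drawn independently from $\mu$, put
$$R(f)=\mathbb E\,\Big|A-\frac1{2n}\sum_{i=1}^{2n}f(x_i)\Big|.$$

**Theorem 5 (Comparison without Moment Assumptions).** *For every such $A$ and every $\varepsilon>0$, there is a regression estimate $\hat f$ based on $n$ independent nodes from $\mu$ such that*
$$\mathbb E\,\Big|\hat H_C-\int f\,d\mu\Big|\le8R(f)+\varepsilon\qquad\text{for all }f\in L^1(\mu).$$

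**Proof Sketch.** Here the nodes do not depend on the unevaluated points, so the argument is elementary. View the output of $A$ as a function of $n$ unevaluated points, and take its best additive approximation in $L^1$. This is an $L^1$ version of the projection of Hájek (1968).

### 4.3 Arbitrary Nodes on Spaces of Type 2

Let $F$ be the unit ball of a Banach space $X$ of functions with $\|f\|_{L^1(\mu)}\le\|f\|_X$. For a space of equivalence classes, we fix representatives linearly. Assume that $X$ has *type 2*: there is a constant $T$ such that
$$\mathbb E\Big\|\sum_i\theta_if_i\Big\|_X^2\le T^2\sum_i\|f_i\|_X^2$$
for all finite families $(f_i)$ and independent standard Gaussians $\theta_i$. Hilbert spaces have type 2, and so does $W^{s,p}$ for $2\le p<\infty$, even when its elements are unbounded. Let
$$c_n=\inf_{X_0}\ \sup_{f\in F\cap X_0}\|f\|_{L^1(\mu)}$$
be the Gelfand width in $L^1$, where $X_0$ runs over closed subspaces of codimension at most $n$.

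**Theorem 6 (Optimality for a Single Measure).** *Let $\psi$ be regular. Measure the root mean squared error for $\int fw\,d\mu$ in the worst case over $f\in F$ and $|w|\le1$. The following are equivalent.*

*(a) Some method with $n$ nodes, placed anywhere and possibly adaptively but without knowledge of $w$, has error $\lesssim\psi(n)/\sqrt n$.*

*(b) $c_n\lesssim\psi(n)$.*

*(c) The estimator (4) has error $\lesssim\psi(n)/\sqrt n$ for some $\rho$ and some weighted least squares estimate $\hat f$ on $O(n)$ non-adaptive nodes, both chosen without knowledge of $w$.*

**Proof Sketch.** A large width gives a triangular matrix of integrals with a large determinant, while a fast method forces its singular values to be small. This combines Gaussian lower bounds (Heinrich, 1992) with the determinant technique used by Krieg, Novak and Ullrich (2025). Conversely, a change of density turns an $L^1$ width into an $L^2$ approximation error, which least squares attains.

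## 5 Discussion and Conclusion

Uniformly over measures, fast Monte Carlo integration and $L^2$ learning are the same problem, and their rates differ by exactly $\sqrt n$. Lower bounds for learning therefore transfer to integration, and integration algorithms yield learning algorithms.

The result concerns the number of evaluations. Our reduction is not computationally efficient and its constants are large, so other methods may still be preferable in practice. We do not know whether the logarithm in Theorem 2(2) is needed for rates faster than any polynomial. It also remains open to extend Theorem 5 to adaptive nodes, and to determine which convex classes satisfy Theorem 6.

# Appendix

- Appendix A collects three standard tools. Theorems 1 and 2 do not use them.
- Appendix B proves Theorem 1 and Remark 1.
- Appendix C proves Theorem 2 and Corollary 3.
- Appendix D proves the results for a fixed measure.

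## A Preliminaries and Basic Tools

**Lemma A.1 (Dolbeault and Cohen, 2022, Theorem 1).** *There is a universal constant $C$ with the following property. For every $n$-dimensional $V\subseteq L^2(\mu)$, there is a random set of at most $Cn$ nodes and a weighted least squares estimate $\hat u\in V$ based on them such that $\mathbb E\|u-\hat u\|^2_{L^2(\mu)}\le C\operatorname{dist}(u,V)^2$ for all $u\in L^2(\mu)$.*

**Lemma A.2 (Maurey's extension and factorization theorems; see Albiac and Kalton, 2006, Chapter 7).** *Let $X$ have type 2 with constant $T$, let $X_0\subseteq X$ be a closed subspace, and let $u:X_0\to L^1(\mu)$ be bounded and linear. There are a linear extension $U:X\to L^1(\mu)$ of $u$ and a probability density $\rho_0$ such that, with $0/0=0$,*
$$\int (Uf)^2/\rho_0\,d\mu\le C_T\|u\|^2\|f\|_X^2\qquad(f\in X).$$

**Lemma A.3 (Gaussian lower bound).** *Let $\theta\sim N(0,I_m)$ and let $E$ be an event of probability at least $3/4$. Let $M$ be an $m\times m$ matrix with singular values $s_1\ge\dots\ge s_m$. If $\hat v$ is computed from an independent seed and $k$ adaptively chosen linear measurements of $\theta$, then*
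$$\mathbb E\big[|\hat v-M^\top\theta|^2\,\mathbb 1_E\big]\ge\frac1{128}\sum_{i>k}s_i^2 .$$

*Proof.* Given the seed and the data, $\theta$ is Gaussian and its covariance is an orthogonal projection $P$ of corank at most $k$. By Markov's inequality, with probability at least $1/2$ the conditional probability of $E$ is at least $1/2$.

A Gaussian variable of variance $v>0$ lies within $\sqrt v/4$ of a given point with probability less than $1/4$. On the event just described, each coordinate of $M^\top\theta$ therefore contributes at least $1/64$ of its conditional variance. These variances sum to $\|PM\|_{\mathrm{HS}}^2$. This is at least $\sum_{i>k}s_i^2$, because $M-PM$ has rank at most $k$. ∎

## B Proof of the Lower Bound in Section 2

Fix $\mu\in\mathcal P$ with support $S$, and put $m=400\ell n$. We identify functions and signed measures on $S$ with vectors in $\mathbb R^S$.

### B.1 Two Key Lemmas

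A *rule* $r=(u,G,p)$ consists of nodes $u\in S^m$, a set $G\subseteq S$ with $\mu(G)\ge3/4$, and vectors $p(x)\in\mathbb R^m$ with $|p(x)|\le1$ for $x\in G$. It predicts $g(x)$ by $p(x)\cdot g(u)$, where $g(u)=(g(u_1),\dots,g(u_m))$. Its error is described by the positive semidefinite matrix $B_r$ with
$$g^\top B_r\,g=\int_G\big(g(x)-p(x)\cdot g(u)\big)^2d\mu(x).$$
The matrices $B_r$ form a compact set, so their convex hull $\mathcal B$ is compact. We call a matrix $\Lambda\succeq0$ **good** if $B\preceq\frac{20}m\Lambda$ for some $B\in\mathcal B$.

For a matrix $K\succeq0$ indexed by $S$, a tuple $u\in S^j$ and $g\sim N(0,K)$, put
$$v_K(x\mid u)=\min_{p\in\mathbb R^j}\Big\{\mathbb E\big(g(x)-p\cdot g(u)\big)^2+|p|^2\Big\}=K(x,x)-K(x,u)\big(I+K(u,u)\big)^{-1}K(u,x).$$
For $j=0$ this is $K(x,x)$. Taking successive Schur complements gives, for $x\in S^m$,
$$\det\big(I+(K(x_i,x_j))_{i,j\le m}\big)=\prod_{i=1}^m\big(1+v_K(x_i\mid x_1,\dots,x_{i-1})\big).\tag{5}$$
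We call $K$ **rich** if $\mu\{x:v_K(x\mid u)>1\}>1/4$ for every tuple $u$ of length at most $m$.

**Lemma B.1 (Separation).** *If $\Lambda\succeq0$ is not good, there is a rich $K$ with $\operatorname{tr}(K\Lambda)<m/20$.*

*Proof.* The set $\{B+P:B\in\mathcal B,\ P\succeq0\}$ is closed and convex, and it does not contain $\frac{20}m\Lambda$. Hence there are a symmetric matrix $K$ and a number $t$ with
$$\tfrac{20}m\operatorname{tr}(K\Lambda)<t<\operatorname{tr}\big(K(B+P)\big)\qquad\text{for all }B\in\mathcal B,\ P\succeq0 .$$
Since $P$ can be scaled, $K\succeq0$. Thus $t>0$, and we rescale $K$ so that $t=1$.

Suppose that $K$ is not rich. Then for some $u$ the set $G=\{x:v_K(x\mid u)\le1\}$ has $\mu(G)\ge3/4$. For $x\in G$, the minimizer $p(x)$ in the definition of $v_K$ satisfies $|p(x)|\le1$. After padding $u$ with arbitrary points and $p(x)$ with zeros, we obtain a rule $r$ with
$$\operatorname{tr}(KB_r)\le\int_Gv_K(x\mid u)\,d\mu\le1 .$$
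This contradicts $\operatorname{tr}(KB_r)>t=1$. ∎

A *pool* is a list $z=(x_i,\xi_i)_{i\le m}$, in which the $x_i\sim\mu$ and the $\xi_i\sim N(0,1)$ are all independent. Write $\nu_z=\sum_i\xi_i\delta_{x_i}$.

**Lemma B.2 (Most Cells Are Good).** *Let $\mathcal Q$ be any measurable map that assigns to each pool a multiset of at most $2n$ points of $\{x_1,\dots,x_m\}\cup\Gamma$. For each value $Q$ of positive probability, put*
$$\Lambda_Q=\mathbb E\big[\nu_z\nu_z^\top\,\big|\,\mathcal Q(z)=Q\big].$$
*Then $\Lambda_{\mathcal Q(z)}$ is good with probability at least $3/4$.*

*Proof.* The map $\mathcal Q$ takes finitely many values. Call $Q$ *bad* if it has positive probability and $\Lambda_Q$ is not good. For bad $Q$, choose $K_Q$ by Lemma B.1 and set
$$W_Q(z)=\exp\big(-\tfrac12\nu_z^\top K_Q\nu_z\big).$$
Set $W_Q=0$ for all other multisets. For bad $Q$, Jensen's inequality gives
$$\mathbb E[W_Q(z)\mid\mathcal Q(z)=Q]\ge\exp\big(-\tfrac12\operatorname{tr}(K_Q\Lambda_Q)\big)\ge e^{-m/40}.$$
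Therefore
$$\mathbb P\big(\mathcal Q(z)\text{ is bad}\big)\le e^{m/40}\,\mathbb E\,W_{\mathcal Q(z)}(z).\tag{6}$$

A *pattern* $\tau$ is a multiset of at most $2n$ symbols from the disjoint union of $\{1,\dots,m\}$ and $\Gamma$. Let $\tau(x)$ be the multiset obtained by replacing each index $i$ by $x_i$. Every $\mathcal Q(z)$ equals $\tau(x)$ for some pattern, so
$$W_{\mathcal Q(z)}(z)\le\sum_\tau W_{\tau(x)}(z).\tag{7}$$

Fix $\tau$. By symmetry we may assume that its indices lie in $\{1,\dots,2n\}$. Condition on $x_1,\dots,x_{2n}$, which determines $Q=\tau(x)$. If $Q$ is not bad, then $W_Q=0$. Otherwise put $K=K_Q$. Integrating out the Gaussian weights and using (5),
$$\mathbb E_\xi W_Q(z)=\prod_{i=1}^m\big(1+v_K(x_i\mid x_1,\dots,x_{i-1})\big)^{-1/2}.$$
Every factor is at most $1$. For $i>2n$, the point $x_i$ is independent of $K$ and of the earlier points. Since $K$ is rich, the conditional mean of the $i$-th factor is at most $\frac34+\frac1{4\sqrt2}<e^{-3/40}$. Hence
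$$\mathbb E\,W_{\tau(x)}(z)\le e^{-3(m-2n)/40}.\tag{8}$$

The number of patterns is
$$\binom{m+|\Gamma|+2n}{2n}\le\big(e\cdot201\ell\,(1+|\Gamma|)\big)^{2n}\le e^{15\ell n},$$
where we used $\ln201<5.4$, $\ln\ell\le\ell-1$ and $\ln(1+|\Gamma|)\le\ell$. Combining this with (6), (7) and (8),
$$\mathbb P\big(\mathcal Q(z)\text{ is bad}\big)\le\exp\Big(15\ell n-\frac m{20}+\frac{3n}{20}\Big)\le e^{-4\ell n}<\frac14 .\qquad∎$$

### B.2 From an Integration Method to a Partial Learner

**Proposition B.3.** *Let $\delta>\mathrm{Int}_n$. There is a method with at most $2n+m$ evaluations that outputs a set $G\subseteq S$ and a function $\hat f$ on $G$ such that, for every $f\in F$,*
$$\mathbb E\,\mu(S\setminus G)\le\frac12,\qquad\mathbb E\int_G(\hat f-f)^2d\mu\le80m\delta^2+\sigma^2 .$$
*In the non-adaptive model, neither the nodes nor $G$ depend on the observations.*

*Proof.*

**Step 1: integrate against a random pool.** Draw a pool $z$. Round each $\xi_i$ towards zero to a multiple $\tilde\xi_i$ of $\delta$, and let $\nu^\pm=\sum_i\max(\pm\tilde\xi_i,0)\,\delta_{x_i}$. Only countably many such measures can occur.

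For each nonzero one, fix a method with $n$ evaluations and error at most $\delta$ for its normalization, and clip the output to $[-1,1]$. Let $\omega$ collect independent seeds for all these methods, one for each sign.

Run the methods for $\nu^+$ and $\nu^-$, multiply the outputs by the total masses, and subtract. A zero measure contributes zero. Call the result $H(z)$, and note that $|H(z)|\le\sum_i|\xi_i|$.

Given $z$, the root mean squared difference between $H(z)$ and $\nu_z^\top f$ is at most $\delta\sum_i|\xi_i|+m\delta$. The second term accounts for the rounding and uses $|f|\le1$. Since $\mathbb E(\sum_i|\xi_i|)^2\le m^2$, we get
$$\mathbb E\big(H(z)-\nu_z^\top f\big)^2\le4m^2\delta^2 .\tag{9}$$

**Step 2: replay.** Represent the observations by a table
$$Y_{x,t}=f(x)+\sigma\epsilon_{x,t},\qquad x\in S\cup\Gamma,\quad t\le2n,$$
independent of $(z,\omega)$. The $t$-th evaluation at $x$ in Step 1 returns $Y_{x,t}$.

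Freeze $(\omega,Y)$. Then Step 1 is a deterministic function of the pool, and the pool still has its original law. Let $\mathcal Q(z)$ be the multiset of nodes used. It satisfies the hypothesis of Lemma B.2.

Suppose that $\mathcal Q(z)=Q$. We have then seen exactly those entries $Y_{x,t}$ for which $t$ is at most the multiplicity of $x$ in $Q$. For any other pool $z'$, we can simulate Step 1 and stop as soon as it requests an unseen entry. The simulation finishes with node multiset $Q$ if and only if $\mathcal Q(z')=Q$, and in that case it returns $H(z')$.

So the cell $\{z':\mathcal Q(z')=Q\}$ and the values of $H$ on it are known without further evaluations. Almost surely this cell has positive probability.

**Step 3: regress over the cell.** With $(\omega,Y)$ still frozen, compute $\Lambda_Q$. Compute also the minimizer $f_Q$ of least Euclidean norm of
$$\mathcal E_Q(g)=\mathbb E_{z'}\big[(H(z')-\nu_{z'}^\top g)^2\,\big|\,\mathcal Q(z')=Q\big],\qquad g\in\mathbb R^S .$$
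The normal equations give
$$(f-f_Q)^\top\Lambda_Q(f-f_Q)=\mathcal E_Q(f)-\mathcal E_Q(f_Q)\le\mathcal E_Q(f).$$
Average this over $Q=\mathcal Q(z)$ and then over $(\omega,Y)$. By (9),
$$\mathbb E\,(f-f_Q)^\top\Lambda_Q(f-f_Q)\le4m^2\delta^2 .\tag{10}$$

**Step 4: correct the fit.** If $\Lambda_Q$ is not good, output $G=\varnothing$. Otherwise choose a finite mixture of rules with $\mathbb E_rB_r\preceq\frac{20}m\Lambda_Q$. This choice can be made measurably in $\Lambda_Q$. Indeed, by Carathéodory's theorem the mixtures may be parametrized by a compact subset of a Euclidean space. The constraint is closed, so we can take the lexicographically first admissible parameter.

Draw $r=(u,G,p)$ from the mixture. Evaluate at $u$ with fresh noise to get $y\in\mathbb R^m$, and output
$$\hat f(x)=f_Q(x)+p(x)\cdot\big(y-f_Q(u)\big),\qquad x\in G .$$

Put $g=f-f_Q$. The fresh noise is centered and $|p(x)|\le1$. So, conditionally on Steps 1–3,
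$$\mathbb E\int_G(\hat f-f)^2d\mu\le\mathbb E_r\,g^\top B_r\,g+\sigma^2\le\frac{20}m\,g^\top\Lambda_Q\,g+\sigma^2 .$$
Together with (10), this gives the error bound. By Lemma B.2 and the definition of a rule, $\mathbb E\,\mu(S\setminus G)\le\frac14+\frac14$.

In the non-adaptive model the map $\mathcal Q$ does not depend on $Y$. Hence neither do $\Lambda_Q$, $u$ and $G$. ∎

### B.3 Proof of Theorem 1

Let $\delta>\mathrm{Int}_n$ and $\eta>\mathrm{Lrn}_k$. Run the method of Proposition B.3. If $G\ne S$, define $\hat f$ on $S\setminus G$ by running, with fresh randomness, a learner for $\mu(\cdot\mid S\setminus G)$ with $k$ evaluations and error at most $\eta$.

The combined method uses at most $k+402\ell n$ evaluations, all in $S\cup\Gamma$. It is non-adaptive if its two parts are. For every $f\in F$,
$$\mathbb E\|\hat f-f\|_{L^2(\mu)}^2\le80m\delta^2+\sigma^2+\eta^2\,\mathbb E\,\mu(S\setminus G)\le32000\,\ell n\,\delta^2+\sigma^2+\tfrac12\eta^2 .$$
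Take the supremum over $\mu$, and let $\delta\downarrow\mathrm{Int}_n$ and $\eta\downarrow\mathrm{Lrn}_k$. ∎

### B.4 Proof of Remark 1

(a) Take the median of five independent runs. Its error exceeds $t$ only if the errors of three runs do, which has probability at most $10(\delta/t)^3$. Its mean squared error is therefore at most
$$\int_0^\infty2t\min\{1,10\delta^3/t^3\}\,dt=3\cdot10^{2/3}\delta^2<16\delta^2 .$$

(b) Put $h=\sigma^3/(2n^{3/2})$. Choose a grid $\Gamma$ so fine that moving a point to the nearest grid point changes each $f\in F$ by at most $h$. We can take $|\Gamma|\le(1+\sqrt d\,h^{-1/\beta})^d$, which gives the stated $\ell$.

Given an unrestricted method, clip its output to $[-1,1]$ and answer each of its queries by an evaluation at the nearest grid point. By the chain rule, the Kullback–Leibler divergence between the two laws of the seed and observations is at most $nh^2/(2\sigma^2)$. The squared error is at most $4$. By Pinsker's inequality, its mean grows by at most $2\sqrt n\,h/\sigma=\sigma^2/n$. Now apply Proposition B.3 to the modified methods, and use an unrestricted learner in Appendix B.3.

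(c) Let $\sigma=0$, let $\Omega$ be the unit ball of $\ell^2$, and let $F=\{\langle\theta,\cdot\rangle:\theta\in\Omega\}$. One evaluation at the barycenter of $\mu$ gives the exact integral. This $F$ is the unit ball for the kernel $\langle x,x'\rangle$. The uniform measure on $2n$ orthonormal vectors has $\lambda_{2n}=1/(2n)$. So inequality (12) below, which holds for arbitrary nodes, gives $\mathrm{Lrn}_n\gtrsim n^{-1/2}$. ∎

## C Proof of the Results in Section 3

### C.1 Proof of Theorem 2

*Part 1.* Given $\hat f$, the summands in (3) are independent. They have mean $\int(f-\hat f)\,d\mu$ and second moment $\|f-\hat f\|_{L^2(\mu)}^2+\sigma^2$. This proves part 1. It also gives $a_n\le3b_{\lfloor n/2\rfloor}$ for $n\ge2$, while $a_1\le1+\sigma$.

*Part 2.* Applying (2) $J$ times yields
$$\mathrm{Lrn}_{k+402nJ}^2\le64000\,n\,\mathrm{Int}_n^2+2\sigma^2+2^{-J}\,\mathrm{Lrn}_k^2 .$$
Taking square roots, we obtain
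$$b_{k+402nJ}\le253\,a_n+2^{-J/2}\,\mathrm{Lrn}_k .\tag{11}$$
Part 2 follows with $k=0$ and $J=\lceil2\log_2(1/\varepsilon)\rceil$.

*Part 3.* By the bounds on $a_n$ in part 1 and by (1), $b_n\lesssim\psi(n)$ implies $a_n\lesssim\psi(n)$. Likewise $a_n\gtrsim\psi(n)$ implies $b_n\gtrsim\psi(n)$. Two implications remain.

Suppose that $a_n\lesssim\psi(n)$. Fix $J$ with $2^{-J/2}D\le1/2$. For $k\ge402J$, apply (11) with $n=\lfloor k/(402J)\rfloor$. By (1) we have $\psi(n)\lesssim\psi(2k)$, so
$$\frac{b_{2k}}{\psi(2k)}\le C+\frac12\,\frac{b_k}{\psi(k)} .$$
For $k\le804J$, we have $b_k\le1+a_k\lesssim\psi(k)$, by (1) and $\psi(1)\ge1$. By induction, $b_k/\psi(k)$ is bounded along the powers of two. Monotonicity of $b_k$ and regularity of $\psi$ extend the bound to all $k$.

Finally, suppose that $c\,\psi(n)\le b_n\le C\psi(n)$. By (11) with $k=n$, and by (1),
$$253\,a_n\ge b_{403Jn}-2^{-J/2}b_n\ge\Big(cD^{-1}(403J)^{-\log_2D}-C\,2^{-J/2}\Big)\psi(n).$$
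The bracket is positive for a sufficiently large constant $J$. Hence $a_n\gtrsim\psi(n)$. ∎

### C.2 Proof of Corollary 3

*Part 1.* If $\mathrm{Lrn}_n\to0$, then $a_n\to0$ by Theorem 2(1). If $\inf_na_n=0$, then $\mathrm{Lrn}_n\to0$ by Theorem 2(2). Plain Monte Carlo always gives $\mathrm{Int}_n\le n^{-1/2}$.

*Part 2.* By Theorem 2(3), $\sigma\lesssim\psi(n)$ and there is a learner with error $\lesssim\psi(n)$. Clip its output $\hat f$ to $[-1,1]$. For $\sigma=0$, apply (3) to $\Phi(x,f(x))$ with the control variate $\Phi(x,\hat f(x))$.

For the moments, let $h_q(y)=\mathbb E(y+\mathrm i\sigma\zeta)^q$ with $\zeta\sim N(0,1)$. This is a real polynomial, a rescaled Hermite polynomial, and $\mathbb E\,h_q(t+\sigma\epsilon)=t^q$. For $|t|\le1$ and $\sigma\le1$, the mean value theorem gives
$$\operatorname{Var}h_q(t+\sigma\epsilon)\le\mathbb E\big(h_q(t+\sigma\epsilon)-h_q(t)\big)^2\le C_q\sigma^2 .$$
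Therefore the estimator
$$\int\hat f^q\,d\mu+\frac1n\sum_{i=1}^n\big(h_q(y_i)-\hat f^q(x_i)\big)$$
is unbiased, with mean squared error at most $\big(q^2\,\mathbb E\|\hat f-f\|_{L^2(\mu)}^2+C_q\sigma^2\big)/n$.

*Part 3.* Every $f\in F$ lies within $\sqrt{\lambda_{n+1}(\mu)}$ of the span of the first $n$ eigenfunctions in $L^2(\mu)$. Lemma A.1, applied on $\operatorname{supp}\mu$, gives $\mathrm{Lrn}_{Cn}^2\le C\lambda_n^*$ with non-adaptive nodes.

Conversely, let $m=2n$ and suppose that $\lambda_m(\mu)>0$. Let $e_1,\dots,e_m$ be the leading eigenfunctions, orthonormal in the Hilbert space. They are orthogonal in $L^2(\mu)$, with squared norms $\lambda_j(\mu)$. For $\theta\sim N(0,I_m)$, the function $f=\frac1{2\sqrt m}\sum_j\theta_je_j$ lies in $F$ with probability at least $3/4$. Its values are linear measurements of $\theta$. Lemma A.3 with $M=\operatorname{diag}\big(\sqrt{\lambda_j(\mu)/(4m)}\big)$ and $k=n$ gives, for arbitrary adaptive nodes,
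$$\mathrm{Lrn}_n^2\ge\lambda_{2n}^*/1024 .\tag{12}$$
So $\mathrm{Lrn}_n\asymp\psi(n)$ in both models, and Theorem 2(3) applies. ∎

## D Proof of the Results in Section 4

### D.1 Proof of Proposition 4

Let $r_j$ be the Rademacher functions, with values $\pm1$, and put $w_j=\int r_jw\,d\mu$. By Bessel's inequality, the set $\mathcal J=\{j:w_j^2\ge2^{-n/2}\}$ has at most $2^{n/2}$ elements. Output $w_j$ for the first $j\in\mathcal J$ that agrees with the data, and output $0$ if there is none.

A given wrong index agrees with the data with probability $2^{-n}$. So some wrong index in $\mathcal J$ agrees with probability at most $2^{-n/2}$, and then the squared error is at most $4$. Otherwise the squared error is below $2^{-n/2}$. This proves the first claim.

For the second claim, let $f=r_j$ and $c=-\int\hat f\,d\mu$. Given $\hat f$ and $\rho$, the mean squared error of (4), multiplied by $n$, equals
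$$\int\Big(\frac{r_j-\hat f}\rho-c\Big)^2\rho\,d\mu\ \ge\ \Big(\int|r_j-\hat f-c\rho|\,d\mu\Big)^2\ \ge\ \Big(1-\int(\hat f+c\rho)\,r_j\,d\mu\Big)^2 .$$
Every observation is $\pm1$, so for a fixed seed only finitely many pairs $(\hat f,\rho)$ can occur. Moreover, $\int hr_j\,d\mu\to0$ for each $h\in L^1(\mu)$. Hence the right side tends to $1$ as $j\to\infty$, for every seed. Fatou's lemma completes the proof. ∎

### D.2 Proof of Theorem 5

Draw the seed and the indices of $A$. Choose a set of exactly $n$ positions in $\{1,\dots,2n\}$ that contains all the drawn indices. Place the $n$ training points at these positions.

For $y\in\Omega^n$, fill the remaining positions with $y$ and run $A$. This needs no new evaluation. Let $B(y)$ be $2n$ times the output, minus the sum of the training values. Write $\Sigma g(y)=\sum_{i\le n}g(y_i)$, and let $\|\cdot\|$ be the norm of $L^1(\mu^{\otimes n})$. By the definition of $R$,
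$$\mathbb E\,\|B-\Sigma f\|=2nR(f).$$

We may assume that $R(f)<\infty$, so that $B$ is almost surely integrable. Fix a dense sequence in $L^1(\mu)$, and let $\hat f$ be its first element with
$$\|B-\Sigma\hat f\|\le\inf_{g\in L^1(\mu)}\|B-\Sigma g\|+\frac{n\varepsilon}2 .$$
The triangle inequality gives $\|\Sigma(f-\hat f)\|\le2\|B-\Sigma f\|+n\varepsilon/2$.

Given $\hat f$, the error of (3) is $\frac1n\Sigma(f-\hat f)$ minus its mean. Its expected absolute value is therefore at most
$$\frac2n\,\mathbb E\,\|\Sigma(f-\hat f)\|\le8R(f)+\varepsilon .\qquad∎$$

### D.3 Proof of Theorem 6

*(a) implies (b).* Fix $m$ with $c_m>0$. For $i=1,\dots,m$, use the definition of $c_m$ to choose $f_i\in F$ with
$$\|f_i\|_{L^1(\mu)}\ge c_m/2\qquad\text{and}\qquad\int f_iw_j\,d\mu=0\quad(j<i),$$
and put $w_i=\operatorname{sign}f_i$. The matrix $M=\big(\int f_iw_j\,d\mu\big)_{i,j}$ is triangular. Its singular values therefore satisfy $\prod_is_i=|\det M|\ge(c_m/2)^m$.

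Let $\delta_k$ be the error of the method in (a) with $k$ nodes, and let $\delta_0=1$. By type 2 and Markov's inequality, the function $f=\frac1{2T\sqrt m}\sum_i\theta_if_i$ lies in $F$ with probability at least $3/4$. The nodes do not depend on the weight, so a single run estimates all $m$ integrals $\int fw_j\,d\mu$. These form the vector $M^\top\theta/(2T\sqrt m)$. Lemma A.3 gives
$$\sum_{j>k}s_j^2\le512\,T^2m^2\delta_k^2 .$$

Take $k=\lfloor i/2\rfloor$. The left side is then at least $is_i^2/2$. By (a) and (1),
$$s_i\le\frac{32\,Tm\,\delta_{\lfloor i/2\rfloor}}{\sqrt i}\lesssim\frac mi\,\psi(i)\lesssim\Big(\frac mi\Big)^{1+\log_2D}\psi(m).$$
Since $\prod_{i\le m}(m/i)\le e^m$, taking geometric means gives $c_m\lesssim\psi(m)$.

*(b) implies (c).* Choose $X_0$ of codimension at most $n$ on which the embedding into $L^1(\mu)$ has norm $\lesssim\psi(n)$. Apply Lemma A.2 to this restricted embedding to obtain $U$ and $\rho_0$. The map $f\mapsto f-Uf$ vanishes on $X_0$, so its range $V\subseteq L^1(\mu)$ has dimension at most $n$.

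Let $h$ be the probability density proportional to $\sum_i|v_i|$ for a basis $(v_i)$ of $V$, with $h=1$ if $V=\{0\}$. Put $\rho=(\rho_0+h+1)/3$. Then $V/\rho$ consists of bounded functions. For $f\in F$,
$$\operatorname{dist}_{L^2(\rho\,d\mu)}(f/\rho,\,V/\rho)^2\le\int(Uf)^2/\rho\,d\mu\lesssim\psi(n)^2 .$$

Apply Lemma A.1 to $f/\rho$ in $L^2(\rho\,d\mu)$, and multiply the estimate by $\rho$. With $O(n)$ non-adaptive nodes, this gives $\hat f\in V$ such that $\mathbb E\int(f-\hat f)^2/\rho\,d\mu\lesssim\psi(n)^2$. For every $|w|\le1$, the estimator (4) is unbiased and its mean squared error is at most
$$\frac1n\,\mathbb E\int(f-\hat f)^2/\rho\,d\mu\lesssim\frac{\psi(n)^2}n .$$

*(c) implies (a).* The estimator in (c) uses $O(n)$ nodes chosen without knowledge of $w$, and $\psi$ is regular. ∎
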